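\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\dfn{\bf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\pagestyle{plain}

\title{Birational Kempf collapsings for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knutson and Shimozono [2006] compute the multidegree of the image of a Kempf
collapsing up to an undetermined positive integer. Their formula for the
$K$-polynomial applies to birational collapsings. For Dynkin quivers, Reineke's
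desingularizations are birational collapsings, so both formulae can be used.

We remove the integer, and the birationality hypothesis, for all quivers without
loops. Oriented cycles and multiple arrows are allowed. If $Z$ is any
Borel-invariant subspace of a space of representations of such a quiver, then
$GL\cdot Z$ is the image of a \emph{birational} linear Kempf collapsing, which can
be found by linear algebra at general points. This gives an exact formula for the
multidegree of $GL\cdot Z$, and one for its $K$-polynomial when it has rational
singularities. It also determines the degree of every step in the divided
difference procedure. The theorem fails for every quiver that has a loop.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kempf collapsings}
We work over $\C$. Let $G$ be a connected reductive group, with a maximal torus,
Borel subgroup and parabolic subgroup $T\le B\le P$. We call the weights of
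$Lie(G)/Lie(B)$ positive. A $P$-invariant subspace $Z$ of a representation $Y$
determines a proper map
$$\kappa: G\times^P Z\to Y,\qquad [g,z]\mapsto g\cdot z,$$
a (linear) {\dfn Kempf collapsing} \cite{K}. Its image $G\cdot Z$ is the
{\dfn sweep} of $Z$.

Assume that the weights of $Y$ lie in an open half-space. The main theorem of
Knutson and Shimozono \cite[Theorem 1]{KS} starts from the multidegree $[Z]$,
which is the product of the weights of $Y/Z$. One applies divided differences
$\partial_\alpha=\frac1\alpha(1-r_\alpha)$, for simple roots $\alpha$, for as
long as a nonzero result is possible. The last polynomial is
$$d\,[G\cdot Z]$$
for some positive integer $d$. If $\kappa$ is generically finite, then $d$ is its
degree.\footnote{In the arXiv version of \cite{KS}, $d$ is said to be the number
of components of a general fiber in all cases. For fibers of positive dimension
this needs correction, as Example \ref{ex:two} shows. We use the formulae of
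\cite{KS} only for birational $\kappa$.}
The procedure does not tell us $d$. Nor is $d$ the content of the last
polynomial, because $[G\cdot Z]$ need not be primitive (Example \ref{ex:three}).
The companion formula for the $K$-polynomial \cite[Theorem 2]{KS} is valid when
$\kappa$ is birational and $G\cdot Z$ has rational singularities.

Both difficulties disappear if the same variety is also the image of a birational
collapsing. For orbit closures of Dynkin quivers this is a theorem of Reineke
\cite{R}, and it is how the quiver formulae of \cite{KS} are obtained. For other
quivers, the last section of \cite{KS} proposes the sweeps of $B$-invariant
subspaces as the right objects to study. We prove that Reineke's theorem holds for
all of them.

\subsection{Sweeps of quiver representations}\label{ss:sweeps}
Let $Q$ be a finite quiver, with a vector space $V_i=\C^{n_i}$ at each vertex
$i$. Let $A_{ij}$ be the vector space with basis the arrows $i\to j$. Put
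$$\Hom=\bigoplus_{i,j}\Hom(V_i,V_j)\otimes A_{ij},\qquad
GL=\prod_i GL(V_i),\qquad \g=\prod_i\End(V_i).$$
Matrices act on column vectors. The group $B\le GL$ and its Lie algebra $\bb$
consist of the upper triangular elements.

Composition makes $\Hom$ a $\g$-bimodule. A subspace $Z\le\Hom$ is a
{\dfn staircase} if $\bb Z\subseteq Z$ and $Z\bb\subseteq Z$. Staircases are
$B$-invariant. \emph{If $Q$ has no loops, every $B$-invariant subspace is a
staircase.} Indeed, the summands of $\Hom$ then have no weights in common, so $Z$
is the direct sum of its intersections with them. On the $(i,j)$ summand, the two
multiplications are the separate actions of $\End(V_i)$ and $\End(V_j)$, up to
sign.

Index the standard basis vectors $\varepsilon_u$ of $V=\bigoplus V_i$ by
$$I=\{(i,p): 1\le p\le n_i\},$$
where indices at the same vertex are ordered by $p$. A staircase has the form
$$Z=\bigoplus_{u,v\in I}\Hom(\C\varepsilon_u,\C\varepsilon_v)\otimes L_{uv}.$$
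Here $L_{uv}\le A_{ij}$ for $u$ at $i$ and $v$ at $j$, and
\begin{equation}\label{eq:monotone}
L_{uv}\subseteq L_{u'v'}\qquad\text{if } u\le u' \text{ and } v'\le v.
\end{equation}
We keep these spaces $L_{uv}$ and vary the block sizes. A {\dfn type} on $V$ is
a function $e:I\to\mathbb{Z}_{\ge0}$ with $\sum_p e(i,p)=n_i$ for all $i$. Cut
the basis of each $V_i$ into consecutive blocks of sizes $e(u)$, spanning
subspaces $V_u$. Let $P_e\le GL$ be the block upper triangular subgroup, and put
$$Z_e=\bigoplus_{u,v\in I}\Hom(V_u,V_v)\otimes L_{uv}.$$
This subspace is $P_e$-invariant. For $e\equiv1$ we recover $B$ and $Z$.

\begin{Theorem}\label{thm:birational}
Let $Q$ be any quiver and $Z\le\Hom$ any staircase; for instance, let $Q$ have no
loops and let $Z$ be any $B$-invariant subspace. Then there is a type $e$ for
which the collapsing
$$GL\times^{P_e}Z_e\to\Hom$$
has image $GL\cdot Z$ and is birational onto it.

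Such a type is reached from $e\equiv1$ in at most $\dim GL/B$ steps. Each step is
a linear algebra computation at a general point, described in Lemma
\ref{lem:largest}.
\end{Theorem}

In particular $GL\cdot Z$ is a rational variety, and it is desingularized by a
homogeneous vector bundle.

Let an auxiliary torus scale each $A_{ij}$ with an independent weight $h_{ij}$.
The half-space condition then holds, even if $Q$ has oriented cycles. Write
$\mathbf{x}_u$ for the set of $T$-weights of $V_u$. Let $\Gamma_e$ be the
multiset of the weights
$$h_{ij}+x'-x\qquad(u \text{ at } i,\ \ v\text{ at }j,\ \ x\in\mathbf{x}_u,\ \
x'\in\mathbf{x}_v),$$
each taken $\dim (A_{ij}/L_{uv})$ times. Let $\Delta_e$ be the set of roots $x'-x$
with $x\in\mathbf{x}_u$, $x'\in\mathbf{x}_v$ and $u<v$. Let $W^e$ be the set of
minimal coset representatives for the Weyl group of $GL$ modulo that of $P_e$.

\begin{Theorem}\label{thm:formula}
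With $Z$ and $e$ as in Theorem \ref{thm:birational},
$$[GL\cdot Z]=\sum_{w\in W^e}w\cdot
\frac{\prod_{\gamma\in\Gamma_e}\gamma}{\prod_{\beta\in\Delta_e}\beta}.$$
Equivalently, the divided difference procedure started at $[Z_e]$ ends exactly at
$[GL\cdot Z]$. If $GL\cdot Z$ has rational singularities, then its $K$-polynomial
is
$$[GL\cdot Z]^K=\sum_{w\in W^e}w\cdot
\frac{\prod_{\gamma\in\Gamma_e}(1-\exp(-\gamma))}
{\prod_{\beta\in\Delta_e}(1-\exp(-\beta))}.$$
\end{Theorem}

Nothing is assumed about the fibers of the original collapsing. The procedure of
\cite{KS} also passes through varieties that are only $B$-invariant, and we
compute their multidegrees as well. Write $P_\alpha$ for the minimal parabolic
subgroup of a simple root $\alpha$.

\begin{Theorem}\label{thm:steps}
Let $Z$ be a staircase, let $\alpha_1,\dots,\alpha_k$ be simple roots, and put
$Z^{(j)}=P_{\alpha_j}\cdots P_{\alpha_1}\cdot Z$. Then $[Z^{(k)}]$ is a
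specialization of the first formula of Theorem \ref{thm:formula}, applied to an
explicit staircase for a larger quiver. Consequently the degree of each
generically finite step $P_{\alpha_j}\times^BZ^{(j-1)}\to Z^{(j)}$ is computed as
$\partial_{\alpha_j}[Z^{(j-1)}]\big/[Z^{(j)}]$.
\end{Theorem}

\begin{Example}\label{ex:two}
Let $Q$ have two arrows $1\to2$, with $(n_1,n_2)=(2,3)$. Call the weights
$a_1,a_2$ and $b_1,b_2,b_3$, and set $h_{12}=0$.

First let $Z$ consist of the pairs of $3\times2$ matrices whose $(3,1)$ entries
vanish. A general pair sends each line of $V_1$ into exactly one plane of $V_2$.
So the sweep is $\Hom$, and the general fiber is connected. We have
$$[Z]=(b_3-a_1)^2,\qquad \partial_{b_3-b_2}[Z]=b_2+b_3-2a_1.$$
Finishing with $\partial_{b_2-b_1}$ gives $1$, while finishing with
$\partial_{a_2-a_1}$ gives $2$. Thus $d$ can depend on the order of the operators.

Now let $Z$ consist of the pairs of upper triangular matrices. The sweep is the
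set of pairs whose images lie in a common plane. A general fiber has two points,
given by the two eigenlines of a $2\times2$ pencil. One step of the construction
gives the block sizes $(2,0)$ at vertex $1$ and $(2,0,1)$ at vertex $2$:
$$Z=\begin{pmatrix}*&*\\0&*\\0&0\end{pmatrix}^{\oplus2},\qquad
Z_e=\begin{pmatrix}*&*\\ *&*\\0&0\end{pmatrix}^{\oplus2}.$$
Hence $[GL\cdot Z]=\partial_{b_2-b_1}\partial_{b_3-b_2}\,(b_3-a_1)^2(b_3-a_2)^2$.
\end{Example}

\begin{Example}\label{ex:three}
Take three arrows $1\to2$, with $(n_1,n_2)=(2,2)$, and let $Z$ be the triples of
upper triangular matrices. This collapsing is already birational, onto a
hypersurface of degree $6$, and
$$[GL\cdot Z]=\partial_{a_2-a_1}\partial_{b_2-b_1}(h_{12}+b_2-a_1)^3
=3\,(2h_{12}+b_1+b_2-a_1-a_2).$$
So the content is $3$ although $d=1$. With the ordinary grading the
$K$-polynomial is $1-s^6$, whereas the second sum in Theorem \ref{thm:formula} is
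$1+3s^2-4s^3$. The hypothesis on singularities in that theorem therefore cannot
be dropped.
\end{Example}

As far as we know, birational collapsings for all sweeps were previously known
only for Dynkin quivers \cite{R}. Outside that case, the staircases studied most
are those that preserve a flag of subrepresentations. Their collapsings are
Lusztig's maps \cite{L}, and for acyclic $Q$ their sweeps form Reineke's
composition monoid \cite{R2}. For a single subrepresentation, Schofield \cite{S}
determined the codimension of the sweep. The degree in the dominant, generically
finite case is computed in \cite{CB,DSW}, and Fei \cite{F} gave a sufficient
condition for birationality. Theorem \ref{thm:birational} allows flags of any
length, and also staircases that do not come from such flags.

Two ideas in the proof come from earlier work. The dimension count in Lemma
\ref{lem:pair} is in the manner of Schofield \cite{S}. The constructions in Lemmas
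\ref{lem:largest} and \ref{lem:closure} are versions of the Wong sequences and
matrix blow-ups used to study noncommutative rank \cite{IKQS,IQS}. The main new
step is Proposition \ref{prop:descent}, which deals with disconnected fibers.

\section{Filtered representations}\label{sec:filtered}

Fix the index set $I$ and the spaces $L_{uv}$. Graded spaces $U=\bigoplus U_i$
will always have $U_i=0$ when $n_i=0$. A {\dfn filtration} $F$ of $U$ consists of
subspaces $F_u\le U_i$, for $u=(i,p)\in I$, that increase with $p$ and satisfy
$F_{(i,n_i)}=U_i$. Repetitions are allowed. We write $F_{u^-}$ for the preceding
term, which is $0$ if $p=1$. The {\dfn type} of $F$ is
$u\mapsto\dim F_u/F_{u^-}$. Sums and inclusions of filtrations are taken termwise.

For graded spaces $U,U'$ put
$$\g(U,U')=\bigoplus_i\Hom(U_i,U'_i),\qquad
Y(U,U')=\bigoplus_{i,j}\Hom(U_i,U'_j)\otimes A_{ij}.$$
We view $y\in Y(U,U')$ as a collection of maps
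$U_i\to\bigoplus_jU'_j\otimes A_{ij}$. Given filtrations $F$ of $U$ and $F'$ of
$U'$, put $(LF')_u=\sum_vF'_v\otimes L_{uv}$, and define
\begin{align*}
\g(F,F')&=\{\psi\in\g(U,U'):\psi(F_u)\subseteq F'_u\text{ for all }u\},\\
Z(F,F')&=\{y\in Y(U,U'):y(F_u)\subseteq (LF')_u\text{ for all }u\}.
\end{align*}
Split the filtrations as $U=\bigoplus U_u$ and $U'=\bigoplus U'_v$. By
\eqref{eq:monotone},
\begin{equation}\label{eq:split}
Z(F,F')=\bigoplus_u\Hom\big(U_u,(LF')_u\big)
=\bigoplus_{u,v}\Hom(U_u,U'_v)\otimes L_{uv}.
\end{equation}
So these spaces form a vector bundle as $F$ and $F'$ vary with fixed types. We
abbreviate $Z_F=Z(F,F)$ and $\pp_F=\g(F,F)$. We say that $F$ is
{\dfn $y$-stable} if $y\in Z_F$.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item $\g(F',F'')Z(F,F')$ and $Z(F',F'')\g(F,F')$ lie in $Z(F,F'')$.
\item $Z(F,F')$ grows with $F'$ and shrinks as $F$ grows.
\item If $H$ is a filtration of $U''$ and $\psi\in\g(U',U'')$, then
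$$Z(F,H+\psi F')=Z(F,H)+\psi Z(F,F').$$
\item A sum of $y$-stable filtrations is $y$-stable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (1) and (2) are immediate. We have
$(L(H+\psi F'))_u=(LH)_u+\psi(LF')_u$. This gives (3), by \eqref{eq:split}, and
taking $\psi=1$ gives (4).
\end{proof}

A {\dfn filtered representation} on $U$ is a pair $\xi=(F_\xi,y_\xi)$ with
$F_\xi$ a $y_\xi$-stable filtration of $U$. Those of a given type $e$ form a
smooth irreducible variety $X_e$. For $U=V$ it is $GL\times^{P_e}Z_e$. Let
$\kappa_e(F,y)=y$, and let $\Omega_e$ be the image of $\kappa_e$.

For filtered representations $\eta$ on $U$ and $\xi$ on $U'$, define
\begin{gather*}
\delta:\g(U,U')\to Y(U,U'),\qquad \delta\psi=y_\xi\psi-\psi y_\eta,\\
\TT(\eta,\xi)=\delta\big(\g(U,U')\big)+Z(F_\eta,F_\xi).
\end{gather*}
The dimension of $\TT(\eta,\xi)$ is lower semicontinuous, and $\TT$ commutes with
direct sums in either argument. At $\xi=(F,y)$, the differential of $\kappa_e$
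has image $\TT(\xi,\xi)$ and kernel
\begin{equation}\label{eq:kernel}
\{\psi:[y,\psi]\in Z_F\}/\pp_F.
\end{equation}

We now describe the step of the construction. Let $(F,y)$ be a filtered
representation on $V$. A filtration $H$ of $V$ is {\dfn transverse} if it is
$y$-stable, contains $F$, and satisfies
\begin{equation}\label{eq:transverse}
Z(F,H)=[y,\g(F,H)]+Z_F.
\end{equation}
The inclusion $\supseteq$ follows from the first two conditions. The filtration
$F$ itself is transverse.

\begin{Lemma}\label{lem:transverse}
If $F$ has type $e$ and $H$ is transverse, then $Z_H\subseteq\Omega_e$.
\end{Lemma}

\begin{proof}
For $y'\in Z_H$, Lemma \ref{lem:basic} gives a map
$$\g(F,H)\times Z_F\to Z(F,H),\qquad (g,z)\mapsto y'g-gz.$$
For $y'=y$ it vanishes at $(1,y)$. Its differential there is
$(\psi,\dot z)\mapsto[y,\psi]-\dot z$, which is onto by \eqref{eq:transverse}.
By the implicit function theorem, for every $y'\in Z_H$ near $y$ the map has a
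zero $(g,z)$ with $g$ invertible. Then $y'=gzg^{-1}\in\Omega_e$. Since
$\Omega_e$ is Zariski closed, it contains $Z_H$.
\end{proof}

\begin{Lemma}\label{lem:largest}
There is a largest transverse filtration, and it is computed as follows. Start
with the filtration $H$ all of whose terms are the whole spaces $V_i$. Replace
each $H_v$ by the space $H'_v$ of those $x\in H_v$ for which
$$y(x)\in(LH)_v\quad\text{and}\quad
\Hom(V_i/F_{u^-},\C x)\otimes L_{uv}\subseteq[y,\g(F,H)]+Z_F$$
for all $u=(i,p)\in I$. Repeat until $H'=H$.
\end{Lemma}

\begin{proof}
Both conditions are linear in $x$, and they become weaker as $v$ increases. Every
transverse filtration contained in $H$ is contained in $H'$. In particular
$F\subseteq H'$, so $H'$ is a filtration. The sequence decreases, so it
stabilizes, and its limit contains all transverse filtrations. Finally,
$Z(F,H)$ is the sum of the spaces $\Hom(V_i/F_{u^-},H_v)\otimes L_{uv}$. So
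$H'=H$ says exactly that $H$ is transverse.
\end{proof}

One {\dfn step} replaces $e$ by the type of the largest transverse filtration at a
general point of $X_e$. We must show that $\kappa_e$ is birational when this step
changes nothing.

\section{Pairs of filtrations}\label{sec:pairs}

In this section $e$ is a type on an arbitrary graded space, which we again call
$V$. Put $m=\dim\Omega_e$. We write $\xi^r$ and $F^r$ for $r$-fold direct sums,
so that $\xi^r\in X_{re}$ and $Z_{F^r}=Z_F\otimes\Mat_r$.

The {\dfn relative position} of two filtrations of type $e$ is the $GL$-orbit of
the pair. There are finitely many of these. Choose a smooth, dense, open,
$GL$-invariant subset $\Omega^\circ_e\subseteq\Omega_e$, with preimage
$X_e^\circ$, such that:
\begin{enumerate}
\item[(i)] $X_e^\circ\to\Omega_e^\circ$ is smooth;
\item[(ii)] $\Omega_e^\circ$ meets none of the finitely many $\Omega_{e'}$ that
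do not contain $\Omega_e$;
\item[(iii)] if $\kappa_e$ is generically finite, then
$X_e^\circ\to\Omega_e^\circ$ is finite \'etale, and the relative position is
locally constant on $X_e^\circ\times_{\Omega_e^\circ}X_e^\circ$.
\end{enumerate}
By (i), $\dim\TT(\xi,\xi)=m$ for $\xi\in X_e^\circ$. A point $(F,F',y)$ of
$X_e^\circ\times_{\Omega_e^\circ}X_e^\circ$ is {\dfn typical} if the relative
position is constant near it. Typical points are dense, and in case (iii) all
points are typical.

Given a typical point $(F,F',y)$, let $S_r\subseteq X_{re}\times_{\Omega_{re}}X_{re}$
be the locus where the two filtrations have the relative position of
$(F^r,F'^r)$. It is a vector bundle over that orbit, with fiber
$(Z_F\cap Z_{F'})\otimes\Mat_r$. Hence it is smooth and irreducible.

\begin{Lemma}\label{lem:pair}
Let $(F,F',y)$ be typical, and let $r,s\ge1$.
\begin{enumerate}
\item Both projections $S_r\to X_{re}$ are dominant.
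\item If $(\eta,\eta')\in S_s$ and $(\xi,\xi')\in S_r$, then
$\dim\big(\TT(\eta,\xi)+\TT(\eta',\xi')\big)\le rsm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The variety $X_e^\circ\times_{\Omega_e^\circ}X_e^\circ$ is smooth of dimension
$2\dim X_e-m$, and both of its projections are smooth. Near $(F,F',y)$ it
coincides with $S_1$.

Smoothness of the first projection at this point says that
$$Z_F=[y,\pp_F]+(Z_F\cap Z_{F'}).$$
Tensoring with $\Mat_r$ shows that the first projection $S_r\to X_{re}$ is smooth
at $(F^r,F'^r,y^r)$. The second projection is treated in the same way. This
proves (1).

For (2), we use
\begin{align*}
\dim X_e&=\dim\g-\dim\pp_F+\dim Z_F,\\
\dim S_1&=\dim\g-\dim(\pp_F\cap\pp_{F'})+\dim(Z_F\cap Z_{F'}).
\end{align*}
These give
\begin{equation}\label{eq:count}
\dim(Z_F+Z_{F'})+\dim\g/(\pp_F+\pp_{F'})=2\dim X_e-\dim S_1=m.
\end{equation}
Change bases in the source and target independently, so that the two pairs of
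filtrations become $(F^s,F'^s)$ and $(F^r,F'^r)$. Then $\delta$ maps
$(\pp_F+\pp_{F'})\otimes\Mat_{r\times s}$ into
$(Z_F+Z_{F'})\otimes\Mat_{r\times s}$. The space in (2) is the sum of the latter
space and the image of $\delta$. By \eqref{eq:count} its dimension is at most
$rsm$.
\end{proof}

\begin{Corollary}\label{cor:bound}
For all $\eta\in X_{se}$ and $\xi\in X_{re}$ we have $\dim\TT(\eta,\xi)\le rsm$.
Moreover $\dim\Omega_{re}=r^2m$.
\end{Corollary}

\begin{proof}
The bound holds for general $(\eta,\xi)$ by Lemma \ref{lem:pair}, and so
everywhere by semicontinuity. In particular the differential of $\kappa_{re}$ has
rank at most $r^2m$. It has this rank at $\xi^r$ for $\xi\in X_e^\circ$.
\end{proof}

Thus $\TT$ is a rational map from $X_e\times X_e$ to the Grassmannian of
$m$-planes in $Y(V,V)$. On the diagonal it is the tangent space of $\Omega_e$, so
there it does not depend on the filtration. We show that off the diagonal it
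depends on neither of the two filtrations.

\begin{Proposition}\label{prop:descent}
If $\kappa_e$ is generically finite, then the rational map $\TT$ on
$X_e\times X_e$ factors through $\Omega_e\times\Omega_e$.
\end{Proposition}

\begin{proof}
For $y\in\Omega_e^\circ$, let $J(y)$ be the sum of all the $y$-stable filtrations
of type $e$. It is $y$-stable. On a dense open subset of $\Omega_e^\circ$ it has a
constant type $e'$, and there $J$ is a morphism by \'etale descent. For $y_1,y_2$
in this subset, put
$$\TT^J(y_2,y_1)=\{y_1\psi-\psi y_2:\psi\in\g\}+Z\big(J(y_2),J(y_1)\big).$$
The map $y\mapsto(J(y),y)$ is a section of $\kappa_{e'}$ over this subset. So
$\TT^J(y,y)$ contains the tangent space of $\Omega_e$ at $y$, and has dimension
at least $m$.

Fix such a point $y$, and a small connected analytic neighborhood $N$ of it in
$\Omega_e^\circ$. Let $F^{[1]},\dots,F^{[k]}$ be the sheets of $\kappa_e$ over
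$N$. For $y_1,y_2\in N$ put
$$\TT_l=\TT\big((F^{[l]}(y_2),y_2),\,(F^{[l]}(y_1),y_1)\big).$$
If $N$ is small enough, semicontinuity shows that $\TT^J(y_2,y_1)$ and all the
$\TT_l$ have dimension at least $m$. The relative position of $F^{[l]}$ and
$F^{[l']}$ is constant on $N$. So Lemma \ref{lem:pair}(2) gives
$\dim(\TT_l+\TT_{l'})\le m$. Therefore $\TT_1=\dots=\TT_k$, and this space has
dimension $m$. By Lemma \ref{lem:basic},
\begin{align*}
Z\big(J(y_2),J(y_1)\big)&=\sum_lZ\big(J(y_2),F^{[l]}(y_1)\big)\\
&\subseteq\sum_lZ\big(F^{[l]}(y_2),F^{[l]}(y_1)\big)\subseteq\TT_1.
\end{align*}
Comparing dimensions gives $\TT^J(y_2,y_1)=\TT_1$.

So $\TT$ agrees with the pullback of $\TT^J$ on a nonempty analytic open subset
of the irreducible variety $X_e\times X_e$. Hence they agree as rational maps.
\end{proof}

Fix $\xi\in X_e^\circ$. A {\dfn probe} for $\xi$ is a filtered representation
$\eta$ of type $re$, for any $r\ge1$, such that $\dim\TT(\eta,\xi)=rm$. By
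Corollary \ref{cor:bound} this is the largest possible value. The probes form an
open subset of $X_{re}$, and it contains $\xi^r$.

\begin{Corollary}\label{cor:sheets}
Suppose $\kappa_e$ is generically finite. Let $\xi=(F,y)$ and $\xi'=(F',y)$ be
points of $X_e^\circ$ over the same $y$. Then
$Z(F_\eta,F')\subseteq\TT(\eta,\xi)$ for every probe $\eta$ for $\xi$.
\end{Corollary}

\begin{proof}
We have $\dim X_{re}=r^2\dim X_e=r^2m=\dim\Omega_{re}$. So $\kappa_{re}$ is
generically finite, and Proposition \ref{prop:descent} applies to the type $re$.
Form $S_r$ from the typical point $(F,F',y)$. By Lemma \ref{lem:pair}(1),
$$\TT(\eta,\zeta)=\TT(\eta,\zeta')$$
for general $\eta\in X_{re}$ and general $(\zeta,\zeta')\in S_r$. By continuity,
this holds whenever both sides have dimension $r^2m$.

Take $(\zeta,\zeta')=(\xi^r,\xi'^r)$, and let $\eta$ be a probe for both $\xi$
and $\xi'$. We obtain $\TT(\eta,\xi)=\TT(\eta,\xi')\supseteq Z(F_\eta,F')$.
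Such $\eta$ are dense in $X_{re}$. On the set of probes for $\xi$ the spaces
$\TT(\eta,\xi)$ form a vector bundle, so the inclusion
$Z(F_\eta,F')\subseteq\TT(\eta,\xi)$ is a closed condition there. It therefore
holds for all of them.
\end{proof}

\section{Transverse filtrations and the proof of Theorem \ref{thm:birational}}
\label{sec:proof}

Fix $\xi=(F,y)\in X_e^\circ$. Call a $y$-stable filtration $H$ of $V$
{\dfn tangent} if
$$Z(F_\eta,H)\subseteq\TT(\eta,\xi)\qquad\text{for every probe }\eta
\text{ for }\xi.$$
The filtration $F$ is tangent. By Lemma \ref{lem:basic}, a sum of tangent
filtrations is tangent. So there is a largest one.

\begin{Lemma}\label{lem:closure}
Let $H$ be the largest tangent filtration. If $\psi\in\g$ and
$[y,\psi]\in Z(F,H)$, then $\psi\in\g(F,H)$. Consequently $H$ is transverse.
\end{Lemma}

\begin{proof}
It suffices to show that $H'=H+\psi F$ is tangent. For each $u$,
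$$y\psi(F_u)\subseteq\psi y(F_u)+[y,\psi](F_u)
\subseteq\psi(LF)_u+(LH)_u=(LH')_u.$$
So $H'$ is $y$-stable. Let $\eta$ be a probe of type $re$. By Lemma
\ref{lem:basic}(3), we need to show that $\psi z\in\TT(\eta,\xi)$ for each
$z\in Z(F_\eta,F)$.

Use $z$ to build an extension of $\eta$ by $\xi$:
$$\theta=\left(F\oplus F_\eta,\
\begin{pmatrix}y&z\\0&y_\eta\end{pmatrix}\right)\in X_{(r+1)e}.$$
Write maps from its underlying space to $V$ as pairs. For the pair
$(\theta,\xi)$, the differential is
$$\delta(\psi_1,\psi_2)=\big([y,\psi_1],\ y\psi_2-\psi_2y_\eta-\psi_1z\big).$$
So the first projection maps $\TT(\theta,\xi)$ onto $\TT(\xi,\xi)$, and its
kernel contains $0\oplus\TT(\eta,\xi)$. These two spaces have dimensions $m$ and
$rm$. But $\dim\TT(\theta,\xi)\le(r+1)m$ by Corollary \ref{cor:bound}. Hence
$\theta$ is a probe, and the kernel is exactly $0\oplus\TT(\eta,\xi)$.

Now $\delta(\psi,0)=([y,\psi],-\psi z)$ lies in $\TT(\theta,\xi)$. So does
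$([y,\psi],0)$, because it belongs to $Z(F_\theta,H)$ and $H$ is tangent. Their
difference $(0,\psi z)$ lies in the kernel, so $\psi z\in\TT(\eta,\xi)$. This
proves the first assertion.

Since $\xi$ is itself a probe, any element of $Z(F,H)$ can be written as
$[y,\psi]+z_0$ with $\psi\in\g$ and $z_0\in Z_F\subseteq Z(F,H)$. Then
$[y,\psi]\in Z(F,H)$, so $\psi\in\g(F,H)$. This is \eqref{eq:transverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Begin with $e\equiv1$, so that $\Omega_e=GL\cdot Z$. At each step choose
$\xi=(F,y)\in X_e^\circ$, and let $e'$ be the type of the largest transverse
filtration. Lemma \ref{lem:transverse} gives $\Omega_{e'}\subseteq\Omega_e$. Also
$y\in\Omega_{e'}$, so condition (ii) gives $\Omega_e\subseteq\Omega_{e'}$. Thus
the step preserves the sweep.

If $e'\ne e$, the step increases $\sum_u\dim F_u$. This sum starts at
$\sum_i\binom{n_i+1}2$ and cannot exceed $\sum_in_i^2$. So after at most
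$\sum_i\binom{n_i}2=\dim GL/B$ steps, we reach a point $\xi$ at which $F$ is the
only transverse filtration.

By Lemma \ref{lem:closure}, $F$ is then the largest tangent filtration, and
$[y,\psi]\in Z_F$ implies $\psi\in\pp_F$. By \eqref{eq:kernel}, the differential
of $\kappa_e$ at $\xi$ is injective. So $\kappa_e$ is generically finite.

Let $(F',y)$ be any point of the fiber over $y$. By Corollary \ref{cor:sheets},
$F'$ is tangent, so $F'\subseteq F$. The two filtrations have the same type, so
$F'=F$. By (iii), $\kappa_e$ has degree one, and is therefore birational onto its
image.
\end{proof}

\section{Multidegrees, $K$-polynomials, and the proofs of Theorems
\ref{thm:formula} and \ref{thm:steps}}\label{sec:mdegs}

We quote the following from \cite[Theorems 1 and 2]{KS}. Let $Z\le Y$ be a
$P$-invariant subspace, let the weights of $Y$ lie in an open half-space, and
suppose $G\times^PZ\to G\cdot Z$ is birational. Then
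\begin{equation}\label{eq:KS}
[G\cdot Z]=\sum_{w\in W^P}w\cdot\frac{\prod_\gamma\gamma}{\prod_\beta\beta},
\end{equation}
where $\gamma$ runs over the weights of $Y/Z$, $\beta$ runs over those of
$Lie(G)/Lie(P)$, and $W^P$ is the set of minimal coset representatives. The
divided difference procedure ends at this polynomial. If $G\cdot Z$ has rational
singularities, then replacing each factor $\lambda$ by $1-\exp(-\lambda)$ gives
$[G\cdot Z]^K$. The two sums are the localization formulae for the pushforward of
$1$ along $\kappa$, in equivariant Chow theory and $K$-theory respectively.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Each $Z_e$ is invariant under scaling the spaces $A_{ij}$ separately. So we may
enlarge $GL$ by the auxiliary torus. The weights of $\Hom/Z_e$ are then
$\Gamma_e$, and those of $\g/Lie(P_e)$ are $\Delta_e$. Apply \eqref{eq:KS} and
its $K$-theoretic version to the collapsing of Theorem \ref{thm:birational}.
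\end{proof}

The collapsing factors through the normalization of $GL\cdot Z$. So if only the
normalization is known to have rational singularities, the same sum is the
$K$-polynomial of the coordinate ring of the normalization.

\begin{proof}[Proof of Theorem \ref{thm:steps}]
We enlarge $Q$ and $Z$ together. Initially each vertex is its own ``current
copy''. For $j=1,\dots,k$ in turn, let $i$ be the vertex to which $\alpha_j$
belongs. Add a new vertex carrying $V_i$, and an arrow from it to the current
copy of $i$. On this arrow use the subspace $Lie(P_{\alpha_j})\cap\End(V_i)$. The
new vertex becomes the current copy of $i$. At the end, attach to the current
copy of each $i$ a chain
$$\C^1\to\C^2\to\dots\to\C^{n_i-1}\to V_i,$$
and use the upper triangular matrices on each of its arrows. The product of $Z$
with all these subspaces is a staircase $\widehat Z$. Let $\widehat{GL}$ be the
new group.

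Let $y_0$ assign the identity maps and the standard inclusions to the new arrows.
The group $\widehat{GL}$ is transitive on the tuples of injective maps for the new
arrows, and the stabilizer of $y_0$ is a copy of $B$. So the open set $U$ on
which all new arrows are injective is $\widehat{GL}\times^B\Hom$.

The point $(y,y_0)$ lies in $\widehat{GL}\cdot\widehat Z$ exactly when it has a
stable complete flag at every vertex. The chains force the standard flags at the
final copies. The arrow for $\alpha_j$ allows the flag to change only in the term
corresponding to $\alpha_j$. So the flags that can occur at the original vertices
form $P_{\alpha_k}\cdots P_{\alpha_1}B/B$, and the condition on $y$ is
$y\in Z^{(k)}$. Hence, as reduced varieties,
$$U\cap(\widehat{GL}\cdot\widehat Z)=\widehat{GL}\times^BZ^{(k)}.$$
Restricting equivariant classes to $\Hom\times\{y_0\}$ therefore takes
$[\widehat{GL}\cdot\widehat Z]$ to $[Z^{(k)}]$. This restriction sets the weights
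$h$ of the new arrows to $0$. It also identifies the $p$th weight at each new
vertex attached to $i$ with the $p$th weight of $V_i$.

The last assertion follows from Joseph's lemma \cite{Jo}; see
\cite[Corollary 1]{KS}. It says that
$\partial_{\alpha_j}[Z^{(j-1)}]=d_j[Z^{(j)}]$ when the $j$th step is generically
finite of degree $d_j$. The half-space condition gives $[Z^{(j)}]\neq0$.
\end{proof}

\section{Beyond staircases}\label{sec:beyond}

One might hope that every sweep, in every representation of a reductive group, is
the image of a birational linear collapsing. This is false. Among quivers, the
absence of loops is exactly the condition needed.

\begin{Proposition}\label{prop:loops}
Suppose $Q$ has a loop. Then there are a dimension vector and a $B$-invariant
subspace $Z\le\Hom$ such that $GL\cdot Z$ is not the birational image of any
linear Kempf collapsing for $GL$.
\end{Proposition}

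\begin{proof}
Put $\C^4$ at a vertex with a loop, and $0$ elsewhere. Let any other loops act by
$0$. On the chosen loop take
$$Z=\left\{\begin{pmatrix}t\,1_2&*\\0&-t\,1_2\end{pmatrix}:t\in\C\right\}.$$
The sweep $\Omega$ is the closure of the $GL_4\times\C^\times$-orbit of
$s=\mathrm{diag}(1,1,-1,-1)$, where $\C^\times$ acts by scaling. It has dimension
$9$.

Suppose $GL_4\times^PZ'\to\Omega$ is birational, with $Z'$ linear. This map is
equivariant for $GL_4\times\C^\times$, so $s$ has a single preimage. The image of
this preimage in $GL_4/P$ is fixed by the stabilizer of the line $\C s$. That
stabilizer is $(GL_2\times GL_2)\rtimes\mathbb{Z}/2$, which acts irreducibly on
$\C^4$. Hence $P=GL_4$, and $\Omega=Z'$ is a subrepresentation of
$\mathfrak{gl}_4$. There is no subrepresentation of dimension $9$.
\end{proof}

The subspace in this proof is cut out partly by equations among weight zero
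coordinates. We do not know whether Theorem \ref{thm:birational} extends to all
representations with distinct weights, or to quivers with orthogonal and
symplectic structure. Our proof uses the bimodule structure of $Z$ throughout,
and does not apply to those cases.

\end{document}
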